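\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\lpn}{\mathcal P(\Z^n)}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Minkowski valuations on lattice polytopes\\ in general representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\ge3$, we classify the translation invariant, $\SL_n(\Z)$ equivariant Minkowski valuations on lattice polytopes whose values are convex bodies in an arbitrary finite-dimensional representation without trivial summand. The classification is up to point-valued valuations. Every such valuation consists of a sum over facets and an additive operator, and the latter is automatically continuous and $\SL_n(\R)$ equivariant. This rigidity persists for all subgroups of finite index. The corresponding classification on convex bodies follows.
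\end{abstract}

\section{Introduction and statement of results}

The classification of valuations has a continuous branch, which starts from Hadwiger's characterization of the intrinsic volumes \cite{Had}, and a discrete one, which starts from the characterization of the Ehrhart coefficients by Betke \& Kneser \cite{BK}. For valuations whose values are convex bodies, the basic results are due to Ludwig \cite{Lud} in the first branch and to B\"or\"oczky \& Ludwig \cite{BL} in the second. They concern bodies in $\R^n$ or in its dual. Here we let the bodies lie in a general representation.

Throughout, $n\ge3$ and $V=\R^n$. We write $\lpn$ for the set of polytopes with vertices in $\Z^n$ and $\cK(W)$ for the set of non-empty compact convex subsets of a vector space $W$. A map $Z:\lpn\to\cK(W)$ is a \emph{Minkowski valuation} if
$$ZP+ZQ=Z(P\cup Q)+Z(P\cap Q)$$
whenever all four polytopes belong to $\lpn$, where $+$ is Minkowski addition. It is \emph{translation invariant} if $Z(P+x)=ZP$ for $x\in\Z^n$. A \emph{representation} is a finite-dimensional real representation of $\SL_n(\R)$. If $W$ is one and $\Gamma\subset\SL_n(\Z)$, then $Z$ is \emph{$\Gamma$ equivariant} if $Z(\gamma P)=\gamma ZP$ for $\gamma\in\Gamma$. The same terms are used for maps $z:\lpn\to W$, which we call \emph{point-valued}.

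Let $\ell_1(P)$ be the discrete Steiner point, that is, the linear coefficient of the polynomial $k\mapsto\sum_{x\in kP\cap\Z^n}x$. It is a valuation that commutes with $\SL_n(\Z)$ and with lattice translations \cite{BL}. Let $\Pi P$ be the projection body.

\begin{theo}[B\"or\"oczky \& Ludwig \cite{BL}]\label{thmBL}
The translation invariant, $\SL_n(\Z)$ equivariant Minkowski valuations are the maps $P\mapsto a(P-\ell_1(P))+b(\ell_1(P)-P)$ with $a,b\ge0$ for $W=V$, and the maps $c\,\Pi$ with $c\ge0$ for $W=V^*$.
\end{theo}

On convex bodies, no other non-trivial irreducible representation occurs.

\begin{theo}[Henkel \& Wannerer \cite{HW}]
If $W$ is irreducible and non-trivial, and there is a non-zero continuous, translation invariant, $\SL_n(\R)$ equivariant Minkowski valuation $\cK(V)\to\cK(W)$, then $W$ is isomorphic to $V$ or $V^*$.
\end{theo}

The reducible case does not follow from the irreducible one, since a convex body in a direct sum is not determined by its projections. It contains Schneider's higher-order difference bodies \cite{S70} and the higher-order projection bodies of Haddad, Langharst, Putterman, Roysdon \& Ye \cite{H1,H2}.

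Let $W$ be a representation without trivial summand. Write
\begin{equation}\label{dec}
W=(V\otimes A)\ \oplus\ \bigoplus_{s\ge1}(\Sym^sV^*\otimes B_s)\ \oplus\ W',
\end{equation}
where the group acts trivially on $A$ and on the $B_s$, and $W'$ contains neither $V$ nor any $\Sym^sV^*$. We fix an inner product on $A$ and set $B=\bigoplus_sB_s$. For $u\in V^*$ and $b=(b_s)\in B$, let
$$u\circ b=\sum\nolimits_s u^s\otimes b_s\in W.$$

There are two basic constructions. For $L\in\cK(B)$, define
$$\Pi_LP=\sum\nolimits_u\vol(F(P,u))\;u\circ L .$$
Here $u$ runs over the primitive integer vectors of $V^*$, the face of $P$ with outer normal $u$ is $F(P,u)$, and $\vol$ is $(n-1)$-dimensional volume normalized by the lattice. For a finite Borel measure $\mu\ge0$ on the unit sphere of $A$, define the Minkowski integral
$$\Phi_\mu K=\int K\otimes\xi\dd\mu(\xi),\qquad K\in\cK(V),$$
where $K\otimes\xi=\{x\otimes\xi:x\in K\}$. More generally, call $\Phi:\cK(V)\to\cK(V\otimes A)$ an \emph{additive operator} if it is continuous, Minkowski additive and $\SL_n(\R)$ equivariant. The higher-order difference bodies are of the form $\Phi_\mu$, and the higher-order projection bodies are of the form $\Pi_L$ with $L\subset B_1$.

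\begin{theo}\label{main}
A map $Z:\lpn\to\cK(W)$ is a translation invariant, $\SL_n(\Z)$ equivariant Minkowski valuation if and only if
$$ZP=z(P)+\Phi(P-\ell_1(P))+\Pi_LP$$
for every $P\in\lpn$, where $z$ is a point-valued valuation with the same invariance properties, $\Phi$ is an additive operator, and $L\in\cK(B)$.
\end{theo}

No regularity is assumed. The continuity of $\Phi$ and its equivariance under the real group are part of the conclusion.

\begin{theo}\label{measure}
If $\dim A\le n$, then $\Phi$ in Theorem \ref{main} can be taken to be $\Phi_\mu$ for some $\mu\ge0$. This fails whenever $\dim A>n$.
\end{theo}

For every $A$, the operator found in the proof has support function $Y\mapsto\varphi(YK)$ on $\Hom(V,A)$. On the bodies in any fixed subspace of $A$ of dimension at most $n$, the functional $\varphi$ is the integral of the support function against a non-negative measure.

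\begin{coro}\label{irr}
Let $W$ be irreducible and non-trivial. Up to point-valued valuations, the translation invariant, $\SL_n(\Z)$ equivariant Minkowski valuations are those of Theorem \ref{thmBL} for $W=V$, the maps
$$P\mapsto c\sum\nolimits_u\vol(F(P,u))\,[o,u^s],\qquad c\ge0,$$
for $W=\Sym^sV^*$, and zero in all other cases.
\end{coro}

The rigidity does not need the whole group. Call a Minkowski valuation on the lattice polytopes parallel to a hyperplane \emph{simple} if its value is $\{o\}$ in dimensions less than $n-1$.

\begin{theo}\label{finite}
Let $\Gamma$ have finite index in $\SL_n(\Z)$. A map $Z:\lpn\to\cK(W)$ is a translation invariant, $\Gamma$ equivariant Minkowski valuation if and only if
$$ZP=z(P)+\Phi(P-\ell_1(P))+\sum\nolimits_u u\circ k_u(F(P,u))$$
for every $P\in\lpn$. Here $z$ is a point-valued valuation with the same invariance properties and $\Phi$ is an additive operator. Each $k_u$ is a simple, translation invariant Minkowski valuation on the lattice polytopes parallel to $u^\perp$ with values in $\cK(B)$, and $k_{\gamma^{-t}u}(\gamma Q)=k_u(Q)$ for $\gamma\in\Gamma$. Theorem \ref{measure} also holds in this setting.
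\end{theo}

Every finite-dimensional real representation of the abstract group $\Gamma$ agrees, on a subgroup of finite index, with a representation of $\SL_n(\R)$ \cite[\S16]{BMS}. After passing to that subgroup, Theorem \ref{finite} therefore applies to every such representation in which no non-zero vector has a bounded orbit.

On convex bodies we obtain the following result. For $L\subset B_1$, the map $\Pi_L$ extends to $\cK(V)$ as the Minkowski integral of $u\otimes L$ against the surface area measure.

\begin{theo}\label{bodies}
A map $Z:\cK(V)\to\cK(W)$ is a continuous, translation invariant, $\SL_n(\R)$ equivariant Minkowski valuation if and only if $Z=\Phi+\Pi_L$, where $\Phi$ is a translation invariant additive operator and $L\in\cK(B_1)$. If $\dim A\le n$, then $\Phi=\Phi_\mu$ for some $\mu\ge0$ with $\int\xi\dd\mu=o$.
\end{theo}

Two things are not done here. We do not treat trivial summands of $W$. We also do not classify the point-valued term $z$, which belongs to the linear theory of tensor valuations \cite{LS,FLR}. If $W$ is a sum of copies of $V$ and $V^*$, then $z=0$ in Theorem \ref{main} by Theorem \ref{thmBL}.

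\section{Preliminaries}

Our reference for convex bodies is \cite{Sch}. For $K\in\cK(W)$ and $Y\in W^*$, we write $h(K,Y)$ for the support function and $F(K,Y)$ for the face on which $Y$ is maximal. Square brackets denote convex hulls, and $\lin P$ is the linear space parallel to the affine hull of $P$.

\subsection{Summands}

Write $K\preceq L$ if $K$ is a Minkowski summand of $L$, and $K\equiv L$ if $K$ is a translate of $L$. For functions, $f\preceq g$ means that $f$ and $g-f$ are convex, and $f\equiv g$ means that $f-g$ is affine. We use the following facts.

If $K\preceq L$, then $F(K,Y)\preceq F(L,Y)$. A summand of a direct sum is a direct sum of summands \cite[Section 3.2]{Sch}. If $f\preceq h(L,\cdot)$, then $f$ is affine on each ray from $o$, so $f\equiv h(K,\cdot)$ for some $K\preceq L$. Finally, suppose that no three generators of a zonotope are linearly dependent. Then the two-dimensional faces of any summand are parallelograms, so the summand is a zonotope with generators in the same directions (cf.\ \cite{BL}).

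\subsection{Valuations on lattice polytopes}

A lattice simplex or parallelotope is \emph{unimodular} if its edge vectors at a vertex extend to a basis of $\Z^n$. By \cite{BK} and the inclusion-exclusion principle \cite{M09}, a real-valued valuation that vanishes on unimodular simplices is zero. The same holds within each rational subspace. Applying this to second differences of support functions, we get:
\begin{equation}\label{BKp}
\parbox{0.8\textwidth}{Minkowski valuations that agree up to translations on all unimodular simplices differ by a point-valued valuation.}
\end{equation}

Let $Z$ be a translation invariant Minkowski valuation. By McMullen \cite{M77,M78}, the function $h(Z(kP),Y)$ is a polynomial in $k$ of degree at most $\dim P$. Its coefficients are homogeneous valuations, and the linear one is Minkowski additive. On a $d$-dimensional rational subspace $E$, the coefficient of $k^d$ is a multiple of volume. Hence the convex body
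$$Z_E=\lim_{k\to\infty}k^{-d}Z(kC)$$
is the same for all unimodular parallelotopes $C$ with $\lin C=E$. The next lemma iterates a device from \cite{BL}.

\begin{lemma}\label{bound}
If $T$ is a unimodular simplex, then $ZT\preceq\sum_GZ_{\lin G}$, where $G$ runs over the non-empty faces of $T$.
\end{lemma}

\begin{proof}
Let $T=[o,x_1,\dots,x_d]$ and $C=\sum_i[o,x_i]$. The support function of $Z(\sum_it_i[o,x_i])$ is affine in each integer $t_i\ge0$. Hence $ZC=\sum_{G\ni o}Z_{\lin G}$, which settles $d\le1$. For $d\ge2$, the hyperplane through $x_1,\dots,x_d$ cuts $C$ into $T$ and another lattice polytope. Thus $ZT\preceq ZC+Z[x_1,\dots,x_d]$, and we use induction.
\end{proof}

Let $a,b,c$ and the points of a set $R$ be the vertices of a unimodular simplex, and let $c'=a+b-c$. Cutting the parallelogram $[a,c,b,c']$ along its two diagonals gives
\begin{equation}\label{flip}
Z[a,b,c,R]+Z[a,b,c',R]+Z[c,c',R]=Z[a,c,c',R]+Z[b,c,c',R]+Z[a,b,R].
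\end{equation}
All these simplices are unimodular.

\subsection{Uniqueness of measures}

Part (ii) of the following lemma is a variant of a result of Schneider on triangles \cite{S74}.

\begin{lemma}\label{cos}
Let $\lambda$ be a finite signed Borel measure on the unit sphere of $A$. Each of the following conditions implies $\lambda=0$.
\begin{enumerate}
\item[(i)] $\lambda$ is concentrated on an open hemisphere and $\int|\xi\cdot y|\dd\lambda$ is affine in $y$.
\item[(ii)] $\int\max\{\xi\cdot y_0,\xi\cdot y_1,\xi\cdot y_2\}\dd\lambda$ is the sum of a function affine in $y_0$ and a function affine in $y_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the integral is even and homogeneous, so it vanishes. The cosine transform is injective on even measures \cite[Section 3.5]{Sch}, and so $\lambda=0$.

For (ii), choose $u$ with $|\lambda|(u^\perp)=0$. Take second differences in $y_0$ and in $y_1$, put $y_2=-tu$, and let $t\to\infty$. It follows that the fourth differences of $y\mapsto\int_{\xi\cdot u>0}|\xi\cdot y|\dd\lambda$ vanish. Being Lipschitz, this function is affine. Now apply (i), and repeat with $-u$.
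\end{proof}

\section{Separating the summands}

From now on, $\Gamma$ has finite index in $\SL_n(\Z)$, and $Z$ is a translation invariant, $\Gamma$ equivariant Minkowski valuation.

Every integer transvection has a power in $\Gamma$. Its orbits in $W$ are polynomial, so a bounded orbit is a single point. Consequently, $ZP$ is fixed pointwise by the transvections that fix $\lin P$ pointwise, and $Z_E$ is fixed pointwise by the transvections that preserve $E$.

Suppose that $W$ is irreducible and non-trivial, and let $d=\dim E$. By highest weight theory, $Z_E=\{o\}$ unless $1\le d\le n-1$ and the highest weight of $W$ is a multiple $s\varpi_d$ of the $d$th fundamental weight. In that case $W\subset\Sym^s(\bigwedge^dV)$, and $Z_E$ lies on the line through $\omega_E^s$, where $\omega_E$ is a primitive Pl\"ucker vector of $E$.

\begin{lemma}\label{other}
If $W$ is irreducible, non-trivial and not isomorphic to $V$ or to any $\Sym^sV^*$, then $Z$ is point-valued.
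\end{lemma}

\begin{proof}
By Lemma \ref{bound} and \eqref{BKp}, we may assume that the highest weight is $s\varpi_d$ with $1\le d\le n-2$ and $(s,d)\ne(1,1)$. Symmetrize as in \cite{HW} and sum over cosets:
$$\bar ZP=\sum_{\gamma\in\SL_n(\Z)/\Gamma}\gamma\big(Z(\gamma^{-1}P)+(-Z(\gamma^{-1}P))\big).$$
This valuation is $\SL_n(\Z)$ equivariant and has origin-symmetric values. It suffices to show that $\bar Z=\{o\}$.

Let $T$ be a unimodular simplex of dimension $d+k$ with $k\in\{0,1,2\}$. For its $d$-faces $G$, put $\omega_G=\omega_{\lin G}$. No three of the vectors $\omega_G^s$ are linearly dependent. For $s\ge2$, this holds because the $\omega_G$ are pairwise non-proportional. For $s=1$, a linear relation is a simplicial $d$-cycle, which involves at least $d+2\ge4$ faces. By Lemma \ref{bound}, the body $\bar ZT$ is therefore a zonotope with generators in these directions. Even permutations of the vertices act transitively on the $d$-faces, so
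$$\bar ZT=c_k\sum\nolimits_G[-\omega_G^s,\omega_G^s]$$
with $c_k$ depending only on $k$.

We compare coefficients of segments in \eqref{flip}, taken in dimension $d+k$ for $k=1,2$. Let $G$ consist of $a$, $b$ and $d-1$ points of $R$. Then $\lin G$ meets the plane of the parallelogram in the line through $a-b$, and no other face in \eqref{flip} is parallel to $G$. Hence $2c_k=c_{k-1}$. For $k=2$, take also $G=[a,R]$. Again no other face is parallel to $G$, and we get $2c_2=c_2+c_1$. Thus $c_0=c_1=c_2=0$.

So $\bar Z$ vanishes in dimensions up to $d$, and all $\bar Z_E$ are $\{o\}$. Lemma \ref{bound} and \eqref{BKp} complete the proof.
\end{proof}

\begin{prop}\label{split}
Let $W$ be as in \eqref{dec}. Then $Z=z+Z'+Z''$, where all three terms are translation invariant, $\Gamma$ equivariant valuations, $z$ is point-valued, $Z'$ takes values in $\cK(V\otimes A)$ and is homogeneous of degree one, and $Z''$ takes values in $\cK(\bigoplus_s\Sym^sV^*\otimes B_s)$.
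\end{prop}

\begin{proof}
By Lemma \ref{other}, the projection of $Z$ to $W'$ is point-valued, and we subtract it. Let $Z'$ and $Z''$ be the other two projections. Each $Z_E$ lies in the first summand of \eqref{dec} if $\dim E=1$, lies in the second if $\dim E=n-1$, and is $\{o\}$ otherwise. By Lemma \ref{bound}, the body $ZT$ is a summand of a direct sum for each unimodular simplex $T$. Hence $ZT=Z'T+Z''T$, and so $Z=Z'+Z''$.

Let $d$ be the highest degree occurring in $Z'$. Then $P\mapsto\lim k^{-d}Z'(kP)$ is an equivariant Minkowski valuation. If $d\ge2$, its associated bodies vanish for $\dim E=1$ by homogeneity, and for all other $E$ because its values lie in $V\otimes A$. So it is point-valued, and we subtract it. Repeating this and using $Z'\{o\}=\{o\}$, we make $Z'$ homogeneous of degree one.
\end{proof}

\section{Contravariant valuations}

In this section $W=\bigoplus_s\Sym^sV^*\otimes B_s$. For $Y\in W^*$ and $u\in V^*$, define $Y(u)\in B^*$ by $Y(u)\cdot b=Y\cdot(u\circ b)$. For $x\in V$ and $\beta\in B^*$, let $x\circ\beta=\sum_sx^s\otimes\beta_s\in W^*$. Let $\sigma$ act on $B_s^*$ by $(-1)^s$. Then $(x\circ\beta)(u)$ equals $\beta$, $o$ or $\sigma\beta$ when $u\cdot x$ equals $1$, $0$ or $-1$.

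For primitive $u$, we have $Z_{u^\perp}=u\circ C_u$ with $C_u\in\cK(B)$. Only finitely many bodies $C_u$ occur, since $\Gamma$ has finitely many orbits on primitive vectors. Call $\beta\in B^*$ \emph{regular} if all $h(C_u,\cdot)$ are differentiable at $\beta$. Almost every $\beta$ is regular, and $\sigma$ preserves regularity.

Fix a unimodular $n$-simplex $T$ with primitive facet normals $u_0,\dots,u_n$, and write $Y_k=Y(u_k)$. Lemma \ref{bound} gives
\begin{equation}\label{cb}
ZT\preceq\sum\nolimits_ku_k\circ C_{u_k}.
\end{equation}
The only linear relation among the $Y_k$ is that their components in $B_1^*$ sum to zero. Because of this relation, the sum in \eqref{cb} need not be direct. We shall show that $ZT$ splits nevertheless.

\subsection{Variation along an edge}

Fix $i\ne j$. Let $x$ be the edge vector of $T$ with $u_i\cdot x=1$, $u_j\cdot x=-1$, and $u_k\cdot x=0$ for all other $k$.

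\begin{lemma}\label{two}
For almost every $Y$, there are support functions $g,g'$ on $B^*$ and a constant $c$ such that
$$h(ZT,Y+x\circ\beta)=g(Y_i+\beta)+g'(\sigma Y_j+\beta)+c\qquad\text{for all }\beta\in B^*.$$
\end{lemma}

\begin{proof}
Take $x$ as the vertical basis vector of the lattice, and let $Q$ be the projection of $T$ along $x$. For integer affine functions $l\ge l'$ on $Q$, let $Q(l,l')$ be the region between their graphs. Put
$$\psi(l,l')(\beta)=h(ZQ(l,l'),Y+x\circ\beta).$$
Then $T=Q(l_i,l_j)$ for suitable $l_i,l_j$. For $l\ge l'\ge l''$, the valuation property gives
\begin{equation}\label{coc}
\psi(l,l'')+\psi(l',l')\equiv\psi(l,l')+\psi(l',l'').
\end{equation}

We claim that $\psi(l+1,l)\equiv\psi(l,l)$. On the hyperplane containing the graph of $l$, the map $\tilde ZP=\lim k^{-1}Z(P+k[o,x])$ is a Minkowski valuation. It satisfies $Z(P+[o,x])=ZP+\tilde ZP$ and $\tilde Z_E=Z_{E+\R x}$. All the latter bodies are annihilated by $x\circ\beta$, so the claim follows from Lemma \ref{bound}.

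Modulo affine functions, $\psi(l,l')$ thus depends only on the slopes of $l$ and $l'$. We use this to define it for all pairs, and \eqref{coc} then holds for all triples. Taking $l''=l$ gives
\begin{equation}\label{dom}
\psi(l,l')\preceq\psi(l,l)+\psi(l',l').
\end{equation}
Moreover, $\psi(l,l)\preceq h(C_u,Y(u)+\cdot)$, where $u$ is the normal of the graph with $u\cdot x=1$.

Choose functions $l^{(m)}$ whose normals $u^{(m)}$ tend to infinity and for which $C_{u^{(m)}}=C$ is constant. Given $\beta'\in B^*$, there are $X_m\to o$ in $W^*$ with $X_m(u^{(m)})=\beta'$. The second difference of $h(C,\cdot)$ at $Y(u^{(m)})+\beta$ with step $\beta'$ is non-negative. As a function of $Y$, it is a first difference, with step $X_m$, of a uniformly bounded function. So it tends to zero in $L^1_{\rm loc}$. Pass to a subsequence along which this happens almost everywhere for all $\beta,\beta'$ in a countable dense set. Then, for almost every $Y$, the functions $\psi(l^{(m)},l^{(m)})$ tend to zero modulo affine functions.

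By \eqref{dom}, along a further subsequence $\psi(l_i,l^{(m)})$ and $\psi(l^{(m)},l_j)$ converge modulo affine functions. Their limits are $\preceq\psi(l_i,l_i)$ and $\preceq\psi(l_j,l_j)$, respectively. They are therefore support functions of $Y_i+\beta$ and of $\sigma Y_j+\beta$, modulo affine functions. By \eqref{coc}, their sum is $\equiv\psi(l_i,l_j)$. A linear term can be absorbed in $g$.
\end{proof}

For regular $\beta$, it follows from \eqref{cb} that $F(ZT,x\circ\beta)$ is a summand of the \emph{direct} sum $\sum_{k\ne i,j}u_k\circ C_{u_k}$. Hence
$$F(ZT,x\circ\beta)\equiv\sum_{k\ne i,j}u_k\circ\Theta_k^{ij}(\beta),\qquad\Theta^{ij}_k(\beta)\preceq C_{u_k}.$$
We place the Steiner point of each $\Theta_k^{ij}(\beta)$ at the origin. Put $\beta_\tau=(1-\tau)Y_i+\tau\sigma Y_j$ and
\begin{equation}\label{mean}
K_k^{ij}(Y_i,Y_j)=\int_0^1\Theta_k^{ij}(\beta_\tau)\dd\tau .
\end{equation}
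For almost every pair $(Y_i,Y_j)$, almost every $\beta_\tau$ is regular, so this is well defined.

\begin{lemma}\label{meanl}
For almost every pair of values of $Y_i$ and $Y_j$, on the affine subspace of $W^*$ where these values are taken,
$$h(ZT,Y)\equiv\sum_{k\ne i,j}h\big(K_k^{ij}(Y_i,Y_j),Y_k\big).$$
\end{lemma}

\begin{proof}
In Lemma \ref{two}, the sum $g_\infty=g+g'$ is the function $\beta\mapsto h(ZT,x\circ\beta)$, so it does not depend on $Y$. For regular $\beta$,
\begin{align*}
h(F(ZT,x\circ\beta),Y)&=\lim_{t\to\infty}\big(h(ZT,Y+t\,x\circ\beta)-tg_\infty(\beta)\big)\\
&=c+\nabla g(\beta)\cdot(Y_i-\sigma Y_j)+\nabla g_\infty(\beta)\cdot\sigma Y_j .
\end{align*}
Put $\beta=\beta_\tau$ and integrate. The middle term gives $g(Y_i)-g(\sigma Y_j)$. On the other hand,
$$h(ZT,Y)=c+g(Y_i)-g(\sigma Y_j)+g_\infty(\sigma Y_j).$$
So $h(ZT,Y)-\int_0^1h(F(ZT,x\circ\beta_\tau),Y)\dd\tau$ depends only on $Y_i$ and $Y_j$. This holds for almost every $Y$, and continuity in the remaining variables gives the lemma.
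\end{proof}

\subsection{The simplex}

\begin{prop}\label{simplex}
There are $K_0,\dots,K_n\in\cK(B)$ with $ZT\equiv\sum_ku_k\circ K_k$.
\end{prop}

\begin{proof}
Fix $k$, and consider those $Y$ for which $Y_k=o$ and all other $Y_i$ are regular. By \eqref{cb}, we have $F(ZT,Y)\equiv u_k\circ K_k(Y)$ for a body $K_k(Y)$ with Steiner point $o$. Take directional derivatives at $Y$ in Lemma \ref{meanl}. The $k$th component of the direction can be chosen freely, and the other terms are differentiable. Hence
\begin{equation}\label{face}
K_k(Y)=K_k^{ij}(Y_i,Y_j)
\end{equation}
for almost every such $Y$ and all distinct $i,j\ne k$. We show that $K_k(Y)$ is constant almost everywhere. Let $i,j,l\ne k$ be distinct.

If $n\ge4$, then $Y_i,Y_j,Y_l$ are independent variables on $\{Y_k=o\}$. By \eqref{face}, the body $K_k$ is a function of any two of them, so it is constant.

Let $n=3$. The same argument shows that $K_k$ depends only on the components $p,q,-p-q$ of $Y_i,Y_j,Y_l$ in $B_1^*$. In particular, we are done if $B_1=0$. Letting $\sigma Y_j$ tend to $Y_i$ in \eqref{mean}, with convergence in $L^1_{\rm loc}$, we see that $\Theta_k^{ij}(\beta)$ also depends only on the component of $\beta$ in $B_1^*$. The same is true of $\Theta_k^{il}$. Let $\theta$ and $\theta'$ be the values of the support functions of $\Theta_k^{ij}$ and $\Theta_k^{il}$ at a fixed vector. They are bounded functions on $B_1^*$, homogeneous of degree zero, and \eqref{face} gives
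\begin{equation}\label{eq3}
\int_0^1\theta((1-\tau)p-\tau q)\dd\tau=\int_0^1\theta'(p+\tau q)\dd\tau
\end{equation}
almost everywhere.

This equation is preserved by convolution over $\operatorname{GL}(B_1)$. So we may assume that $\theta$ and $\theta'$ are smooth away from $o$ and that \eqref{eq3} holds whenever $p\ne o$. Taking $q=o$ gives $\theta=\theta'$. Let $\theta$ be maximal at $p$, and replace $q$ by $\varepsilon q$. The right side of \eqref{eq3} is then $\theta(p)-O(\varepsilon^2)$. On the left, substitute $1-\tau=\varepsilon t$. Fatou's lemma gives
$$\int_0^\infty\big(\theta(p)-\theta(tp-q)\big)\dd t\le0 .$$
The integrand is non-negative, so $\theta(-q)=\theta(p)$ for all $q\ne o$. Thus $\theta$ is constant, and so is $K_k$.

By \eqref{face} and Lemma \ref{meanl}, the function $h(ZT,Y)-\sum_kh(K_k,Y_k)$ is affine in every direction $X$ for which two of the $X(u_i)$ vanish. Since $n\ge3$, these directions span $W^*$. So the function is a polynomial, and by homogeneity it is linear.
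\end{proof}

\subsection{General polytopes}

\begin{prop}\label{contra}
Up to a point-valued valuation, $ZP=\sum_uu\circ k_u(F(P,u))$ with $k_u$ as in Theorem \ref{finite}.
\end{prop}

\begin{proof}
Fix a primitive $u$. Choose $Y$ such that $Y(u)=o$ and $Y(u')$ is regular for all primitive $u'\ne\pm u$. Then $Z^uP=F(ZP,Y)$ is a translation invariant Minkowski valuation. By Lemma \ref{bound}, its values lie in translates of $u\circ B$. It assigns a point to each unimodular simplex that has no $(n-1)$-face parallel to $u^\perp$.

For a lattice polytope $Q\subset u^\perp$ and a lattice point $c$ with $u\cdot c=-1$, write $Z^u[Q,c]\equiv u\circ k_u(Q)$, where $k_u(Q)$ has Steiner point $o$. Then $k_u$ is a simple Minkowski valuation.

Let $Q=[a,b,R]$ be a unimodular $(n-1)$-simplex. In \eqref{flip} for $Z^u$, the three simplices that contain both $c$ and $c'$ contribute points. Hence
\begin{equation}\label{sides}
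Z^u[Q,c]+Z^u[Q,a+b-c]\equiv Z^uQ=ZQ .
\end{equation}
Using this for two edges $[a,b]$ and $[a,b']$ of $Q$, we see that $k_u(Q)$ is unchanged if $c$ is shifted by $b'-b$. These shifts generate $u^\perp\cap\Z^n$. So $k_u$ does not depend on $c$, and it is translation invariant.

On unimodular $(n-1)$-simplices, $k_u$ is given by the bodies $K_k$ of Proposition \ref{simplex}. Hence it does not depend on $Y$ either, and $k_{\gamma^{-t}u}(\gamma Q)=k_u(Q)$ for $\gamma\in\Gamma$. The map $P\mapsto\sum_uu\circ k_u(F(P,u))$ is a Minkowski valuation. It agrees with $Z$ up to translations on unimodular simplices: in dimension $n$ by Proposition \ref{simplex}, in dimension $n-1$ by \eqref{sides}, and in lower dimensions by Lemma \ref{bound}. Now apply \eqref{BKp}.
\end{proof}

\section{Equivariant valuations}

In this section $W=V\otimes A$ with $\dim A=n$, and $Z$ is homogeneous of degree one. Thus $Z$ is Minkowski additive and extends by homogeneity to rational polytopes. We identify $W^*$ with $\Hom(V,A)$.

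\begin{prop}\label{equi}
There is a measure $\mu\ge0$ such that $ZP\equiv\Phi_\mu P$ for all $P\in\lpn$.
\end{prop}

We have $ZP\subset\lin P\otimes A$. In particular, $Z[o,e]=e\otimes L_e$ for rational $e\ne o$, and only finitely many bodies $L_e$ occur. Convolving $Z$ with a smooth non-negative kernel on $\operatorname{SO}(A)$, we may assume that all $h(L_e,\cdot)$ are smooth away from $o$. Indeed, the total mass of $\mu$ is a fixed multiple of the mean width of $L_e$, so the general case follows by weak compactness.

For $g=h(P,\cdot)-h(P',\cdot)$ with $P,P'$ rational, put
$$\langle g,Y\rangle=h(ZP,Y)-h(ZP',Y).$$
This is well defined, and it is convex in $Y$ if $g$ is convex. A \emph{crease} of $g$ is a piece of a hyperplane $e^\perp\subset V^*$ across which the gradient of $g$ jumps; the jump is a multiple of $e$. If all creases lie on $e_1^\perp,\dots,e_m^\perp$ and the jumps are at most $c$ times the corresponding $e_i$ in size, then
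\begin{equation}\label{crease}
c\sum\nolimits_ih([o,e_i],\cdot)\pm g\quad\text{is convex.}
\end{equation}

Let $H\subset V$ be a rational hyperplane and $p\notin H$ a rational point. For a linear map $S:H\to A$ and $y\in A$, let $Y_y$ be the extension of $S$ with $Y_yp=y$. For a rational polytope $Q\subset H$, we study the convex function
$$f_Q(y)=h(Z[Q,p],Y_y).$$

\subsection{Pyramids}

\begin{lemma}\label{flat}
If $\dim Q=n-1$, then $x\mapsto f_Q(Sx)$ is affine on $Q$.
\end{lemma}

\begin{proof}
Let $x$ be a rational point in the relative interior of $Q$, and put $w=p-x$. The function $g=h([Q,p],\cdot)-h(Q,\cdot)$ vanishes on $\{\eta:\eta\cdot w\le0\}$. It has compact support on the affine hyperplane $\{\eta:\eta\cdot w=1\}$.

Fix $X,Y$ with $Xw=Yw=o$, and set
$$\Delta(g)=\langle g,Y+X\rangle+\langle g,Y-X\rangle-2\langle g,Y\rangle .$$
The functional $\Delta$ is additive, and it is non-negative on convex functions. For $v$ in a lattice of rank $n-1$ in $w^\perp$, the transvection $e\mapsto e+(v\cdot e)w$ belongs to $\Gamma$. It leaves $\Delta$ invariant, and it acts on the affine hyperplane above as a translation.

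Let $g_r$ be the sum of the $r^{n-1}$ translates of $g$ indexed by a box of side $r$ in this lattice. The jumps of $g_r$ are bounded independently of $r$, because each point lies in the supports of boundedly many translates. A crease hyperplane $e^\perp$ of $g$ has only $O(r)$ distinct translates, because $v\cdot e$ takes $O(r)$ values. The corresponding segments all have the same value of $\Delta$. So \eqref{crease} gives $r^{n-1}|\Delta(g)|=O(r)$. Since $n\ge3$, we conclude that $\Delta(g)=0$.

Thus $\langle g,Y\rangle$ is linear on $\{Y:Yw=o\}$. In other words, $f_Q(Sx)-h(ZQ,S)$ is linear in $S$ for each such $x$. This expression is convex in $x$ both for $S$ and for $-S$, so it is affine in $x$.
\end{proof}

From now on $S$ is injective. The next lemma decomposes $f_Q$ according to the tangent cones of $Q$, in analogy with Brion's formula \cite{Bri}. Let $N(x,Q)\subset H^*$ be the normal cone of $Q$ at a vertex $x$.

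\begin{lemma}\label{brion}
To each rational $x\in H$ and each full-dimensional rational polyhedral cone $N\subset H^*$ one can assign a body $L(x,N)\subset A$, defined up to translation and depending on $S$, with the following properties. It is additive under dissections of $N$, it satisfies $L(x,H^*)\equiv L_{p-x}$, and
\begin{equation}\label{sf}
f_Q(y)\equiv\sum\nolimits_xh\big(L(x,N(x,Q)),y-Sx\big),
\end{equation}
where $x$ runs over the vertices of $Q$.
\end{lemma}

\begin{proof}
Call a crease on $e^\perp$ \emph{essential} if $e\notin H$. For each vertex $x$ of $Q$, the function $h([Q,p],\cdot)$ has an essential crease on $(p-x)^\perp$. It lies over $N(x,Q)$ and has jump $p-x$. There are no other essential creases.

Segments parallel to $H$ contribute constants as functions of $y$. So if the essential creases of $g$ lie on the hyperplanes $(p-x_i)^\perp$, with jumps bounded by $c$, then \eqref{crease} shows that
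\begin{equation}\label{steep}
c\sum\nolimits_ih(L_{p-x_i},y-Sx_i)\pm\langle g,Y_y\rangle\quad\text{is convex in }y.
\end{equation}
If $x_i\to\infty$, the Hessian of the corresponding term tends to zero locally uniformly.

Choose a rational polytope $D\subset H$ with a vertex at $o$ and $N(o,D)=N$. The essential creases of $h([x+tD,p],\cdot)$ are a fixed one over $N$ and a fixed number of others, whose vertices tend to infinity with $t$. By \eqref{steep}, the functions $f_{x+tD}$ converge modulo affine functions, as $t\to\infty$, to a convex function $f_{x,N}$ that does not depend on $D$. In the same way, $f_{x,N}$ is additive in $N$, and $f_Q\equiv\sum_xf_{x,N(x,Q)}$. In each case, the essential creases of the difference cancel, except for boundedly many whose vertices tend to infinity.

Finally, $f_{x,N}\preceq f_{x,H^*}\equiv h(L_{p-x},\cdot-Sx)$. So $f_{x,N}$ is a support function of $y-Sx$, modulo affine functions.
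\end{proof}

\subsection{The measure}

\begin{lemma}\label{mu}
For each rational $x\in H$, there is a measure $\mu_x\ge0$, vanishing on great subspheres, such that for all injective $S$ and all $N$,
$$h(L(x,N),y)\equiv\int_{S^t\xi\in N}(\xi\cdot y)_+\dd\mu_x(\xi).$$
\end{lemma}

\begin{proof}
Write $L(N)=L(x,N)$. First fix $S$. Let $U=SH$ have unit normal $\nu$, and identify $H^*$ with $U$ by means of $S^t$. Then $S^t$ becomes the orthogonal projection onto $U$.

Let $N$ be pointed, and choose $Q$ with $N(x,Q)=N$. By Lemma \ref{flat}, each of the convex terms in \eqref{sf} is affine on $SQ$. So $h(L(N),\cdot)$ is linear on the polar cone of $N$ in $U$. After a translation, the projection of $L(N)$ onto $U$ therefore contains $o$ and lies in $N$.

Dissect $U$ into rational cones $N_j$ of angular diameter less than $\delta$, and choose unit vectors $\eta_j\in N_j$. Let $K_j$ be the orthogonal projection of $L(N_j)$ onto the plane spanned by $\eta_j$ and $\nu$. Its distance from $L(N_j)$ is at most $\delta\operatorname{diam}L(N_j)$. The sum of these diameters is bounded independently of the dissection, since mean width is additive.

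Parametrize the upper and the lower boundary arc of $K_j$ by arc length, in the direction of increasing $\eta_j$-coordinate. Let $\mu_j^+$ and $\mu_j^-$ be the distributions of their unit tangent vectors. Then
$$h(K_j,y)\equiv\int(\xi\cdot y)_+\dd\mu_j^\pm\qquad\text{on }\{\pm y\cdot\nu>0\}.$$
Take a sequence of dissections with $\delta\to0$ in which every rational cone is eventually a union of pieces. Let $\mu^\pm$ be weak limits of $\sum_j\mu_j^\pm$, with any atoms at $\nu$ and $-\nu$ removed. Such atoms contribute affine functions on each half-space.

These measures vanish on $u^\perp$ for $u\in U\setminus\{o\}$. Indeed, the function $I(y)=\int_{u^\perp}(\xi\cdot y)_+\dd\mu^\pm$ satisfies $I\preceq h(L_{p-x},\cdot)$ on the half-space, and $I(u+\varepsilon y)=\varepsilon I(y)$. Near $u$, second differences of $h(L_{p-x},\cdot)$ with steps of order $\varepsilon$ are $O(\varepsilon^2)$. So $I$ is affine on the half-space, and this forces $\mu^\pm(u^\perp)=0$. We can therefore pass to the limit on each cone and obtain
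\begin{equation}\label{pm}
h(L(N),y)\equiv\int_{S^t\xi\in N}(\xi\cdot y)_+\dd\mu^\pm\qquad\text{on }\{\pm y\cdot\nu>0\}.
\end{equation}

Next we show that $\mu^+=\mu^-$. Let $w\in H\setminus\{o\}$ be rational, let $u=Sw$, and let $M=L(\{\eta:\eta\cdot w\ge0\})$. This body is constructed from the triangles $[x,x-tw,p]$, so it depends on $S$ only through $u$. By \eqref{pm} and continuity, the odd function $h(M,y)-h(M,-y)$ is linear on $U$. We may vary $S$ while keeping $u$ fixed, so the odd function is linear on every hyperplane containing $u$. Since $n\ge3$, it is affine on all lines parallel to $u$.

Put $\lambda=\mu^+-\mu^-$ and $J(y)=\int_{\xi\cdot u>0}|\xi\cdot y|\dd\lambda$. By \eqref{pm}, the function $J$ is affine on the lines parallel to $u$ in $\{y\cdot\nu>0\}$. By evenness and continuity, it is affine on all lines parallel to $u$. As $t\to\infty$,
$$J(y+tu)-tJ(u)\to\int_{\xi\cdot u>0}\xi\cdot y\dd\lambda .$$
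Hence $J$ is linear. Lemma \ref{cos}(i), applied for $w$ and $-w$, gives $\lambda=0$.

The two sides of \eqref{pm} now differ on all of $A$ by a linear function plus a multiple of $|y\cdot\nu|$. Both sides are differentiable on $U\setminus\{o\}$, so this multiple is zero.

It remains to remove the dependence on $S$. By Lemma \ref{cos}(i), the measure is determined by the bodies $M$ belonging to $w$ and $-w$. So it depends only on $Sw$. This holds for each rational $w\ne o$, and $\dim H\ge2$, so the measure does not depend on $S$. Every $u\ne o$ lies in some $U$, so the measure vanishes on all great subspheres.
\end{proof}

\subsection{Proof of Proposition \ref{equi}}

We first show that $\mu_x$ does not depend on $x$. Let $Q=[x_1,\dots,x_n]$ be a rational $(n-1)$-simplex in $H$, and put $y_i=Sx_i$. By Lemmas \ref{brion} and \ref{mu},
\begin{equation}\label{pyr}
f_Q(y)\equiv\sum_{i=1}^n\int_{\Omega_i}(\xi\cdot(y-y_i))_+\dd\mu_{x_i},\qquad\Omega_i=\{\xi:\xi\cdot y_i\ge\xi\cdot y_j\text{ for all }j\}.
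\end{equation}
Keep $y_2,\dots,y_n$ fixed and put $y_1=y_2\pm\varepsilon u$, where $u$ is not parallel to their affine hull. As $\varepsilon\to0$, the limit of $f_Q$ is the same for both signs. Subtracting the two limits of \eqref{pyr}, we find that
$$\int_\Omega(\xi\cdot(y-y_2))_+\operatorname{sign}(\xi\cdot u)\dd(\mu_{x_1}-\mu_{x_2})$$
is affine in $y$, where $\Omega=\{\xi:\xi\cdot y_2\ge\xi\cdot y_j\text{ for }j\ge3\}$. Since $n\ge3$, the set $\Omega$ lies in a hemisphere. So $\mu_{x_1}=\mu_{x_2}$ on $\Omega$ by Lemma \ref{cos}(i). Such sets cover the sphere, and hence $\mu_x=\mu$ depends only on $H$ and $p$. For every rational $Q\subset H$, equation \eqref{sf} now reads
$$f_Q(y)\equiv\int h([SQ,y],\xi)\dd\mu(\xi)=h(\Phi_\mu[Q,p],Y_y).$$

Let $T$ be a rational $n$-simplex. Regard $h(ZT,Y)$ as a function of the images $y_0,\dots,y_n$ of its vertices. Taking each vertex in turn as the apex, we obtain measures $\mu_0,\dots,\mu_n$ such that
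$$h(ZT,Y)-\int\max\nolimits_j\xi\cdot y_j\dd\mu_i\quad\text{is affine in }y_i .$$
By continuity, this holds for all $Y$. Set $y_2=\dots=y_n$ and subtract the statements for $i=0$ and $i=1$. Lemma \ref{cos}(ii) gives $\mu_0=\mu_1$. Likewise, all $\mu_i$ are equal to one measure $\mu_T$.

For every face $G$ of $T$, the function $h(ZG,Y)-h(\Phi_{\mu_T}G,Y)$ is thus affine in each $y_i$. It is also homogeneous, and therefore linear. By Lemma \ref{cos}(ii), simplices with a common triangle have the same measure. Any two rational $n$-simplices are joined by a chain of simplices in which one vertex changes at a time. So $\mu_T$ does not depend on $T$, and \eqref{BKp} completes the proof. \qed

\section{Proofs of the main results}

\subsection{Proof of Theorems \ref{finite} and \ref{main}}

The stated maps are valuations with the required invariance, because Minkowski additive maps, $\ell_1$, and the maps $P\mapsto k_u(F(P,u))$ are valuations.

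For the converse, decompose $Z$ by Proposition \ref{split}. Proposition \ref{contra} describes $Z''$. If $\dim A\le n$, we enlarge $A$ to dimension $n$, apply Proposition \ref{equi} to $Z'$, and project back. This gives $Z'P\equiv\Phi_\mu P$.

Let $\dim A>n$. For an $n$-dimensional subspace $A_0\subset A$, apply Proposition \ref{equi} to the projection of $Z'$ to $V\otimes A_0$. We obtain a measure $\mu_{A_0}$, whose mass is bounded independently of $A_0$. For $K\subset A_0$, put $\varphi(K)=\int h(K,\xi)\dd\mu_{A_0}$. This does not depend on the choice of $A_0\supset K$, by Lemma \ref{cos}(ii) applied in the intersection of two such subspaces.

For $P\in\lpn$, the function $\rho(Y)=h(Z'P,Y)-\varphi(YP)$ is linear on each $\Hom(V,A_0)$. Hence $\rho(Y)$ is the sum of its values on the $n$ columns of $Y$, and it is linear in each column. So $\rho$ is linear.

It follows that $Y\mapsto\varphi(YK)$ is sublinear for lattice polytopes $K$, and hence, by scaling and approximation, for all $K\in\cK(V)$. Define $\Phi$ by $h(\Phi K,Y)=\varphi(YK)$. Then $\Phi$ is an additive operator, and $Z'P\equiv\Phi P$.

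In both cases, $Z'P$ and $\Phi(P-\ell_1(P))$ differ by a translation invariant, $\Gamma$ equivariant point-valued valuation. This proves Theorem \ref{finite}.

If $\Gamma=\SL_n(\Z)$, then each $k_u$ is $\SL_{n-1}(\Z)$ invariant and simple. By the Betke \& Kneser theorem (see \cite{BK,BL}), we have $k_u(Q)=\vol(Q)L$. The body $L$ does not depend on $u$, since all primitive vectors are equivalent. This proves Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{measure} and Corollary \ref{irr}}

The case $\dim A\le n$ was settled above, and Corollary \ref{irr} follows from it.

Let $m=\dim A>n$. Let $\chi$ equal $-1$ on a small cap of the unit sphere of $A$ and $1$ elsewhere. We claim that
$$Y\mapsto\int h(K,Y^t\xi)\chi(\xi)\dd\xi$$
is convex for every $K\in\cK(V)$. By approximation, we may assume that $h(K,\cdot)$ is smooth away from $o$, and we may restrict to lines along which $Y$ has rank $n$.

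The second derivative in direction $X$ is the integral of $D^2h(K,Y^t\xi)[X^t\xi,X^t\xi]\,\chi(\xi)$. Use polar coordinates about a unit vector in the kernel of $Y^t$. Each meridian then contributes $\int_0^\pi q(t)\,\chi\,\sin^{m-3}t\dd t$, where $q$ is a non-negative quadratic form in $(\cos t,\sin t)$. Since $\max q\le c_m\int_0^\pi q\sin^{m-3}t\dd t$, every such contribution is non-negative if the cap is small enough. This proves the claim.

The integral therefore defines an additive operator. By Lemma \ref{cos}(ii), it does not agree up to translations with any $\Phi_\mu$, $\mu\ge0$, even on a lattice triangle. \qed

\subsection{Proof of Theorem \ref{bodies}}

Only necessity needs proof. Apply Theorem \ref{main} to the restriction of $Z$ to $\lpn$. Let $C$ be the unit cube in a coordinate hyperplane, and let $\gamma=\operatorname{diag}(2,\dots,2,2^{1-n})$ map $C$ to $2C$. Project the equation $Z(2C)=\gamma ZC$ to $\Sym^sV^*\otimes B_s$. Up to translations, the left side is $2^{n-1}$ times the projection of $ZC$, and the right side is $2^{s(n-1)}$ times that projection. So the projection of $L$ to $B_s$ is a point for $s\ge2$, and we may assume $L\subset B_1$.

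The second differences of $h(ZK,\cdot)-h(\Phi K+\Pi_LK,\cdot)$ are continuous, translation invariant valuations that vanish on $\lpn$. They are polynomial under dilations \cite{M77}, so they vanish on rational polytopes, and hence on $\cK(V)$. Thus $Z=z+\Phi+\Pi_L$ with a continuous, $\SL_n(\R)$ equivariant point-valued valuation $z$. Moreover, $z(K+x)=z(K)+x\otimes a$ for some $a\in A$.

If $a\ne o$, then a component of $z$ is a continuous map $\cK(V)\to V$ that commutes with translations and with $\SL_n(\R)$. By symmetry, it assigns to each segment and each triangle its centroid. This contradicts continuity when two vertices of a triangle merge. So $a=o$, and both $\Phi$ and $z$ are translation invariant. Finally, a continuous, translation invariant, equivariant valuation with values in a non-trivial irreducible representation is zero \cite[Lemma 5.2]{HW}. Hence $z=0$. The statement about $\mu$ follows from Theorem \ref{measure} and translation invariance. \qed

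\end{document}
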